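\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Sharp Bounds on the Essential Spectrum of Markov Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a Markov operator with invariant probability measure $\mu$. For ergodic $P$, F.-Y. Wang proved that $\frac12(P+P^*)$ has a spectral gap exactly when a tail norm of $P$ is less than $1$. We find the optimal quantitative form of this criterion: when the top of the essential spectrum, or the essential norm, is prescribed, the Ornstein--Uhlenbeck operator has the smallest tails at every level $R\ge\e$. If $P$ is bounded from $L^p(\mu)$ to $L^q(\mu)$ for some $1<p<q<\infty$, we prove that its essential norm on $L^2(\mu)$ satisfies
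$$\|P\|_{ess}\le\sqrt{\frac{p-1}{q-1}},$$
however large $\|P\|_{p\to q}$ may be. This constant is attained, so we obtain the sharp form of the conjecture of Simon and H{\o}egh-Krohn proved by Miclo. Both results come with estimates on the $n$-th eigenvalue or singular value, and they lead to sharp spectral bounds under defective Poincar\'e and log-Sobolev inequalities. An extension to positive operators on $L^p(\mu)$ gives the best constant in a theorem of Gl\"uck.
\end{abstract}

\noindent AMS Subject classification: 47D07, 47B65, 60J35, 60E15.

\medskip
\noindent Key Words: Essential spectrum, tail norm, hyperboundedness, Ornstein--Uhlenbeck operator, defective functional inequality.

\section{Introduction}

Throughout, $(E,\mathcal F,\mu)$ is a probability space and $P$ is a Markov operator on $L^2(\mu)$, by which we mean a positivity preserving linear operator with $P1=1$ and $\mu P=\mu$. Both $P$ and its adjoint $P^*$ are then contractions on every $L^r(\mu)$. We write $\hat P=\frac12(P+P^*)$ and $B_+=\{f\ge0:\mu(f^2)\le1\}$. For integers $1\le n\le\dim L^2(\mu)$, let
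$$\lambda_n(P)=\sup_{\dim V=n}\ \inf_{f\in V,\,\|f\|_2=1}\mu(fPf),\qquad
s_n(P)=\sup_{\dim V=n}\ \inf_{f\in V,\,\|f\|_2=1}\|Pf\|_2,$$
where $V$ runs over subspaces of the real space $L^2(\mu)$. These are the $n$-th largest eigenvalue of $\hat P$ and the $n$-th singular value of $P$, in the max-min sense. In infinite dimensions they decrease to
$$\lambda_\infty(P):=\sup\sigma_{ess}(\hat P),\qquad s_\infty(P):=\|P\|_{ess},$$
where $\|P\|_{ess}$ is the distance from $P$ to the compact operators on $L^2(\mu)$. If $P$ is ergodic, that is, if it fixes only the constants, then $\lambda_\infty(P)<1$ says exactly that $\hat P$ has a spectral gap.

The operator $P$ is hyperbounded if $\|P\|_{p\to q}<\infty$ for some $1<p<q<\infty$. Miclo \cite{M} proved that a symmetric, ergodic, hyperbounded Markov operator has a spectral gap, as Simon and H{\o}egh-Krohn \cite{SH} had conjectured. Wang \cite[Theorem 1.1]{W14} turned this into a necessary and sufficient condition by means of the tail norms
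$$\|P\|_\tau=\lim_{R\to\infty}\sup_{f\in B_+}\mu\big(f(Pf-R)^+\big),\qquad
\|P\|_{tail}=\lim_{R\to\infty}\sup_{f\in B_+}\|(Pf-R)^+\|_2,$$
the second of which was used earlier in \cite{H,GW}. He showed that for ergodic $P$, the spectral gap of $\hat P$ is equivalent to each of
\begin{equation}\label{W}
\|P\|_\tau<1,\qquad \inf_{m\ge1}\|P^{2m-1}\|_\tau<1,\qquad \inf_{m\ge1}\|\hat P^m\|_{tail}<1.
\end{equation}
Later Gl\"uck \cite{G} proved that a hyperbounded positive operator on $L^p(\mu)$ with spectral radius $1$ has essential spectral radius less than $1$, and traced this fact to results of Lotz \cite{Lotz} and Mart\'inez \cite{Mar}.

These theorems keep the essential spectrum away from $1$, and our aim is to determine by how much. The same question for the spectral gap itself has no answer, since in general the gap cannot be bounded below in terms of $\|P\|_{2\to q}$; see \cite{M}. Nor does the value of the tail norm suffice. Indeed, let $\gamma$ be the standard Gaussian measure on $\R$, let
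$$U_\rho\phi(x)=\int_\R\phi\big(\rho x+\sqrt{1-\rho^2}\,y\big)\,\gamma(\mathrm dy),\qquad \rho\in[-1,1],$$
be the Ornstein--Uhlenbeck operator, and let $\mathbf U_\rho$ be defined by the same formula on $(\R^\N,\gamma^\N)$. For $\rho\in[0,1)$ the operator $\mathbf U_\rho$ is symmetric and ergodic, and $\lambda_\infty(\mathbf U_\rho)=\|\mathbf U_\rho\|_{ess}=\rho$. Yet its tail norms vanish, because by Nelson's theorem \cite{N},
\begin{equation}\label{Nel}
\|\mathbf U_\rho\|_{p\to q}=1\qquad\text{if}\quad 0\le\rho\le\rho_{p,q}:=\sqrt{\frac{p-1}{q-1}}.
\end{equation}

We therefore keep the level $R$ finite, and consider
$$\tau_P(R)=\sup_{f\in B_+}\big\{\mu(fPf)-R^2\mu(f)^2\big\},\qquad
\tail_P(R)=\sup_{f\in B_+}\|(Pf-R)^+\|_2 .$$
As $R\uparrow\infty$ we have $\tail_P(R)\downarrow\|P\|_{tail}$ and, as will be checked in Section 3,
\begin{equation}\label{lim}
\tau_P(R)\downarrow\|P\|_\tau .
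\end{equation}
Our first result needs neither symmetry nor ergodicity. We use the convention $1/\infty=0$.

\begin{thm}\label{T1}
Let $R\ge\e$, $\rho\in[0,1]$ and $n\in\N\cup\{\infty\}$ with $n\le\dim L^2(\mu)$.
\begin{enumerate}
\item[$(1)$] If $\lambda_n(P)\ge\rho$, then $\displaystyle\tau_P(R)\ge\tau_{U_\rho}(R)-\frac{R^2}{n}$.
\item[$(2)$] If $s_n(P)\ge\rho$, then $\displaystyle\tail_P(R)\ge\tail_{U_\rho}(R)-\frac{R}{\sqrt n}$.
\item[$(3)$] Both bounds are equalities for $n=\infty$ and $P=\mathbf U_\rho$. They are also equalities for $\rho=1$, $R^2\le n<\infty$, and $P$ the identity on $n$ points of equal mass.
\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.}
(a) The sufficiency of the conditions \eqref{W}, which is the main part of Wang's theorem, is the endpoint $\rho=1$, $n=\infty$ of (1). Indeed, $\tau_{U_1}\equiv1$, so that $\|P\|_\tau<1$ gives $\lambda_\infty(P)<1$ by \eqref{lim}. For the other two conditions, apply this to $P^k$ or $\hat P^k$. Then use $\|\cdot\|_\tau\le\|\cdot\|_{tail}$ and the following bound, valid for every Markov operator:
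$$1-\mu(fP^kf)\le k\|f-Pf\|_2\le k\sqrt{2(1-\mu(fPf))},\qquad\|f\|_2=1.$$

(b) For $R\ge\e$ and $\delta\in[0,1)$, the theorem reduces an extremal problem over all probability spaces and all Markov operators to dimension one:
$$\max\{\lambda_\infty(P):\ \tau_P(R)\le\delta\}=\max\{\rho\in[0,1]:\ \tau_{U_\rho}(R)\le\delta\}.$$
The same holds for $\|P\|_{ess}$ and $\tail_P(R)$. A weaker but explicit consequence of (1) is
\begin{equation}\label{expl}
1-\lambda_n(P)\ge\frac{1-\delta}{2\log\big(2R^2/(1-\delta)\big)}\qquad\text{if}\quad\delta:=\tau_P(R)+\frac{R^2}{n}<1.
\end{equation}

(c) The proofs in \cite{M,W14} rest on the higher order Cheeger inequality of Lee, Oveis Gharan and Trevisan \cite{LOT}, whose optimal dependence on the order was recently found by Li \cite{Li}. Together with the related estimates of \cite{RST,LRTV}, this approach accounts for the order $1/\log R$ in \eqref{expl}, but only up to constant factors. We use no isoperimetric constants of $P$, and this allows us to identify the extremal operator.

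\bigskip
For hyperbounded operators the answer has a closed form, and it does not involve the norm.

\begin{thm}\label{T2}
Let $1<p<q<\infty$ and assume that $N:=\|P\|_{p\to q}^{pq/(q-p)}<\infty$. Then
\begin{equation}\label{ess}
\|P\|_{ess}\le\sqrt{\frac{p-1}{q-1}} .
\end{equation}
More precisely, there is a constant $C$, depending only on $p$ and $q$, such that for all integers $1\le n\le\dim L^2(\mu)$,
\begin{equation}\label{sn}
s_n(P)\le\sqrt{\frac{p-1}{q-1}}+C\sqrt{\frac Nn}\,\log(\e N).
\end{equation}
\end{thm}

\paragraph{Remark 1.2.}
(a) By \eqref{Nel}, the bound \eqref{ess} is attained for all $p<q$. The remainder in \eqref{sn} has the right order in $n$, and the right order in $N$ up to the logarithm; see Proposition \ref{P3}. We do not know whether the logarithm can be removed.

(b) When $\|P\|_{p\to q}=1$, an expansion around the constant function gives $s_2(P)\le\rho_{p,q}$; this classical argument is due to Simon \cite{S}. It gives nothing once the norm exceeds $1$. For arbitrary norms, the Cheeger approach bounds a higher eigenvalue \cite{M}, but the bound tends to $1$ as the norm grows. The uniform bound of \cite{G} comes from an ultraproduct argument and is not explicit. The closest predecessor of \eqref{ess} known to us concerns convolution operators on compact abelian groups, for which Graham, Hare and Ritter \cite{GHR} obtained the bound $\sqrt{2/q}$ when $p=2$.

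\bigskip
We now apply these ideas to a conservative symmetric Dirichlet form $(\E,\D(\E))$ on $L^2(\mu)$ with generator $L$. Let
$$\ell_n=\inf_{V\subset\D(\E),\,\dim V=n}\ \sup_{f\in V,\,\|f\|_2=1}\E(f,f),$$
so that in infinite dimensions $\ell_n\uparrow\inf\sigma_{ess}(-L)$, with $\inf\emptyset=\infty$. By \cite[Corollary 1.2]{W14}, for irreducible forms the defective Poincar\'e inequality
\begin{equation}\label{DP}
\mu(f^2)\le C_1\E(f,f)+C_2\mu(|f|)^2,\qquad f\in\D(\E),
\end{equation}
implies a spectral gap. To quantify this, let $\kappa(s)$ be the least constant such that
$$\gamma(\phi^2)\le\kappa(s)\gamma(\phi'^2)+s\gamma(|\phi|)^2,\qquad\phi\in W^{1,2}(\gamma).$$

\begin{cor}\label{C1}
Assume \eqref{DP} with $C_1>0$ and $C_2\ge\e^2$. Then
$$\inf\sigma_{ess}(-L)\ge\frac{\kappa(C_2)}{C_1},\qquad
\ell_n\ge\frac{1-C_2/n}{C_1}\,\kappa\Big(\frac{C_2}{1-C_2/n}\Big)\quad\text{for }n>C_2.$$
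The first bound is attained for every such pair $(C_1,C_2)$. Moreover, $\kappa(s)\sim2/\log s$ as $s\to\infty$.
\end{cor}

Next, consider the defective log-Sobolev inequality
\begin{equation}\label{DLS}
\mu(f^2\log f^2)\le C_1\E(f,f)+C_2,\qquad f\in\D(\E),\ \mu(f^2)=1.
\end{equation}
For $C_2=0$ it is classical that $\ell_2\ge2/C_1$. It turns out that a defect can create only discrete spectrum below this level.

\begin{cor}\label{C2}
Assume \eqref{DLS} with $C_1>0$ and $C_2\ge0$. Then, for a universal constant $c$,
$$\inf\sigma_{ess}(-L)\ge\frac2{C_1},\qquad
\ell_n\ge\frac2{C_1}\Big(1-\frac{c\,(1+C_2)\,\e^{C_2/2}}{\sqrt n}\Big).$$
The first bound is attained by the Ornstein--Uhlenbeck form on $\R^\N$.
\end{cor}

Section 2 builds Gaussian test functions from orthonormal families, and studies the one-dimensional variational problems in Theorem \ref{T1}. The results above are proved in Section 3. In Section 4 we drop the Markov property and prove $r_{ess}(T)\le\rho_{p,q}\,r(T)$ for every positive operator $T$ on $L^p(\mu)$ with range in $L^q(\mu)$.

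\section{Orthonormal families and Gaussian test functions}

Let $\{f_1,\dots,f_n\}$ and $\{g_1,\dots,g_n\}$ be orthonormal families in $L^2(\mu)$, and put
$$F=\frac1{\sqrt n}(f_1,\dots,f_n),\qquad\tilde F=\frac1{\sqrt n}(g_1,\dots,g_n).$$
For Borel sets $A,B\subset\R^n$, the quantity $\mu\big(1_B(\tilde F)\,P(1_A(F))\big)$ is a positive measure in each of $A$ and $B$. Since $\R^n$ is Polish, it equals $J(A\times B)$ for a probability measure $J$ on $\R^n\times\R^n$. Thus
$$\mu\big(\Psi(\tilde F)\,P(\Phi(F))\big)=\int\Phi(\xi)\Psi(\eta)\,J(\mathrm d\xi,\mathrm d\eta)$$
for Borel functions $\Phi,\Psi\ge0$. The marginals of $J$ are the laws of $F$ and $\tilde F$, and
\begin{equation}\label{J}
\int|\xi|^2\dd J=\int|\eta|^2\dd J=1,\qquad\int\ip\xi\eta\dd J=\frac1n\sum_{i=1}^n\mu(g_iPf_i).
\end{equation}

Let $G$ be a standard Gaussian vector in $\R^n$, defined on an auxiliary probability space with expectation $\EE$. For $\phi,\psi\in L^2(\gamma)$, with coefficients $\phi_k,\psi_k$ in the orthonormal Hermite basis, let
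$$K_{\phi,\psi}(r)=\gamma(\psi U_r\phi)=\sum_{k\ge0}\phi_k\psi_kr^k,\qquad r\in[-1,1].$$
Then $\EE[\phi(\ip Gu)\psi(\ip Gv)]=K_{\phi,\psi}(\ip uv)$ for unit vectors $u,v$.

Projecting a normalized embedding on a Gaussian direction is a standard device in graph partitioning \cite{RST,LRTV,LOT}. Composing the projection with a general function, and analysing the result by Hermite expansion, goes back to \cite{FL,OW}. We need the following version, in which no constant factor is lost.

\begin{thm}\label{T21}
Let $\phi,\psi\ge0$ be Borel functions with $\gamma(\phi^2)=\gamma(\psi^2)=1$, and let $\alpha,\beta\ge0$ satisfy
\begin{equation}\label{aff}
K_{\phi,\psi}(r)\ge\alpha r-\beta,\qquad r\in[-1,1].
\end{equation}
Put $u=F/|F|$ and $v=\tilde F/|\tilde F|$, with $0/0=0$. Then the random functions
$$f=|F|\,\phi(\ip Gu),\qquad g=|\tilde F|\,\psi(\ip Gv)$$
satisfy $\EE\mu(f^2)=\EE\mu(g^2)=1$, and
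$$\EE\big[\mu(g)^2\big]\le\gamma(\psi)^2+\frac1n,\qquad
\EE\mu(gPf)\ge\frac\alpha n\sum_{i=1}^n\mu(g_iPf_i)-\beta.$$
\end{thm}

\begin{proof}
By Fubini's theorem, $\EE\mu(f^2)=\mu(|F|^2)\gamma(\phi^2)=1$, and likewise for $g$. Next,
$$\EE\big[\mu(g)^2\big]=\sum_{k\ge0}\psi_k^2m_k,\qquad
m_k:=\iint|\tilde F(x)|\,|\tilde F(y)|\,\ip{v(x)}{v(y)}^k\,\mu(\mathrm dx)\mu(\mathrm dy).$$
Here $\psi_0=\gamma(\psi)$ and $m_0=\mu(|\tilde F|)^2\le1$. Let $k\ge1$. For $I=(i_1,\dots,i_{k-1})\in\{1,\dots,n\}^{k-1}$ write $v_I=v_{i_1}\cdots v_{i_{k-1}}$, the empty product being $1$. Since $|\tilde F|v_i=g_i/\sqrt n$, Bessel's inequality gives
$$m_k=\frac1n\sum_I\sum_{i=1}^n\mu(g_iv_I)^2\le\frac1n\sum_I\mu(v_I^2)\le\frac1n.$$
This proves the bound on $\EE[\mu(g)^2]$. Finally, by \eqref{aff},
$$\EE\mu(gPf)=\int_{\{\xi\ne0,\,\eta\ne0\}}|\xi||\eta|\,K_{\phi,\psi}\Big(\frac{\ip\xi\eta}{|\xi||\eta|}\Big)\dd J
\ge\alpha\int\ip\xi\eta\dd J-\beta\int|\xi||\eta|\dd J.$$
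The last assertion follows from \eqref{J}, which also gives $\int|\xi||\eta|\dd J\le1$.
\end{proof}

To obtain Theorem \ref{T1}, we must show that for the Gaussian optimizers, \eqref{aff} holds with equality at $r=\rho$. We use two known facts about Gaussian measures.

The first is Borell's inequality \cite{B}; see also \cite{MN}. For $f\ge0$ on $(\R^d,\gamma^d)$, let $f^*$ be the non-decreasing function on $(\R,\gamma)$ with the same distribution. Then
\begin{equation}\label{Bor}
\gamma^d\big(gU_\rho^{\otimes d}f\big)\le\gamma(g^*U_\rho f^*),\qquad f,g\ge0,\ \rho\in[0,1],\ d\in\N\cup\{\infty\}.
\end{equation}
This is usually stated for indicators and $d<\infty$. The form above follows by approximating sets by cylinder sets and integrating over level sets.

The second is the log-Sobolev inequality of Gross \cite{Gr}: $\gamma(w^2\log w)\le\gamma(w'^2)$ for $w\ge0$ with $\gamma(w^2)=1$. By Jensen's inequality for the measure $w^2\gamma$, its left side is at least $-\log\gamma(w)$. Hence
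\begin{equation}\label{Nash}
\gamma(w'^2)\ge\gamma(w^2)\log\frac{\|w\|_2}{\|w\|_1},\qquad 0\le w\in W^{1,2}(\gamma),\ w\ne0.
\end{equation}

We also recall that for $\theta\in(0,1)$ the operator $U_\theta$ is compact on $L^2(\gamma)$, that its range consists of smooth functions with all derivatives in $L^2(\gamma)$, and that $(U_\theta w)'=\theta U_\theta w'$ for $w\in W^{1,2}(\gamma)$.

\begin{lem}\label{L22}
Let $\theta\in(0,1)$, $c>0$ and $b\in\R$. If $\psi\in L^2(\gamma)$ is non-decreasing, non-constant and satisfies $\psi=(cU_\theta\psi-b)^+$, then $\psi$ is convex.
\end{lem}

\begin{proof}
Let $h=cU_\theta\psi-b$ and $I=\{h>0\}$. Then $\psi=h^+\in W^{1,2}(\gamma)$, and $\psi'=1_Ih'$ is nonnegative and nonzero. So $h'=c\theta U_\theta\psi'>0$ everywhere, and $I=(t,\infty)$ for some $t\in[-\infty,\infty)$.

The operator $S=1_IU_\theta1_I$ has a symmetric nonnegative kernel, and $S\psi'=(c\theta)^{-1}\psi'$ with $\psi'>0$ on $I$. By the Schur test,
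\begin{equation}\label{Schur}
\|S\|_{2\to2}\le\frac1{c\theta}.
\end{equation}
If $t>-\infty$, write $\psi'=w+h'(t)1_I$. Here $w=1_I(h'-h'(t))$ lies in $W^{1,2}(\gamma)$ and $w'=1_Ih''$. Since $h'(t)>0$ and $U_\theta1_I$ is increasing, differentiating $h'=c\theta U_\theta\psi'$ gives
$$h''\ge c\theta^2U_\theta(1_Ih'').$$
If $t=-\infty$, this holds with equality. So $z:=1_Ih''\in L^2(\gamma)$ satisfies $z\ge c\theta^2Sz$, and therefore $z^-\le c\theta^2S(z^-)$. By \eqref{Schur} we get $\|z^-\|_2\le\theta\|z^-\|_2$, that is, $z^-=0$. Thus $\psi'=1_Ih'$ is non-decreasing.
\end{proof}

\begin{lem}\label{L23}
Let $\rho\in(0,1)$ and $R\ge\e$. For each of the following two requirements there are $\phi,\psi\ge0$ with $\gamma(\phi^2)=\gamma(\psi^2)=1$ that meet it:
\begin{enumerate}
\item[{\rm(i)}] $\phi=\psi$ and $K_{\phi,\psi}(\rho)-R^2\gamma(\psi)^2=\tau_{U_\rho}(R)$;
\item[{\rm(ii)}] $K_{\phi,\psi}(\rho)-R\gamma(\psi)=\tail_{U_\rho}(R)$.
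\end{enumerate}
In both cases they can be chosen so that \eqref{aff} holds for some $\alpha,\beta\ge0$ with $\alpha\rho-\beta=K_{\phi,\psi}(\rho)$.
\end{lem}

\begin{proof}
(a) Existence. Write $\tau=\tau_{U_\rho}(R)$ and $\sigma=\tail_{U_\rho}(R)$. Testing with $\e^{tx-t^2}$, $t\ge0$, and putting $y=\e^{-t^2}$, we find
\begin{equation}\label{exp}
\tau_{U_\rho}(R)\ge y^{1-\rho}-R^2y,\qquad y\in(0,1].
\end{equation}
So $\tau>0$. Also $\sigma>0$, since $U_\rho$ maps $\e^{x-1}$ to an unbounded function. With $B_+\subset L^2(\gamma)$ we have
$$\sigma=\sup_{\phi,\psi\in B_+}\{\gamma(\psi U_\rho\phi)-R\gamma(\psi)\}.$$
As $B_+$ is weakly compact and $U_\rho$ is compact, this supremum and the one defining $\tau$ are attained. By \eqref{Bor} the maximizers may be taken non-decreasing. They have norm $1$, because $\tau,\sigma>0$ and otherwise they could be scaled up. Write $K=K_{\phi,\psi}$. In both cases $0<K(\rho)\le1$ and $\gamma(\psi)<1/R$, so $\psi$ is not constant.

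(b) Convexity of $K$. In case (i), the quadratic form $\tau\gamma(f^2)+R^2\gamma(f)^2-\gamma(fU_\rho f)$ is nonnegative for $f\ge0$ and vanishes at $\psi$. Hence $z:=\tau\psi+R^2\gamma(\psi)-U_\rho\psi$ satisfies $z\ge0$ and $\gamma(z\psi)=0$. This means that
$$\tau\psi=\big(U_\rho\psi-R^2\gamma(\psi)\big)^+ .$$
In case (ii), each of $\phi,\psi$ is optimal when the other is fixed, so that
\begin{equation}\label{EL}
\sigma\psi=(U_\rho\phi-R)^+,\qquad K(\rho)\phi=U_\rho\psi .
\end{equation}
Lemma \ref{L22} applies with $\theta=\rho$ in case (i) and with $\theta=\rho^2$ in case (ii). So $\psi$ is convex, and so is $\phi$, since $U_\rho$ preserves convexity. For $\theta\in(0,1)$ and $|r|<1$, the Hermite expansion now gives
$$\frac{\mathrm d^2}{\mathrm dr^2}K(\theta^2r)=\gamma\big((U_\theta\psi)''\,U_r[(U_\theta\phi)'']\big)\ge0.$$
Since $K$ is continuous on $[-1,1]$, it is convex there. Its tangent at $\rho$ yields \eqref{aff} with
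$$\alpha=K'(\rho),\qquad\beta=\rho K'(\rho)-K(\rho).$$

(c) The signs of $\alpha$ and $\beta$. It remains to prove $\rho K'(\rho)\ge K(\rho)$. In case (i) let $w=U_{\sqrt\rho}\,\psi$. Then
$$K(\rho)=\gamma(w^2),\qquad\rho K'(\rho)=\sum_kk\rho^k\psi_k^2=\gamma(w'^2).$$
Since $\tau>0$ we have $\|w\|_2>R\|w\|_1$, and the claim follows from \eqref{Nash} and $R\ge\e$.

In case (ii), \eqref{EL} gives $\rho^k\psi_k=K(\rho)\phi_k$ for all $k\ge0$. Hence
$$\rho K'(\rho)=K(\rho)\sum_kk\phi_k^2=K(\rho)\gamma(\phi'^2).$$
Since $\sigma>0$ we have $\gamma(\phi)=\gamma(\psi)/K(\rho)<1/R$, so $\gamma(\phi'^2)\ge1$ by \eqref{Nash}.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and their corollaries}

\begin{proof}[Proof of Theorem \ref{T1}]
In (1) and (2) we may take $n$ finite, and then let $n\to\infty$. The case $\rho=0$ is trivial, since $\tau_{U_0}(R)=\tail_{U_0}(R)=0$. Moreover, $\tau_{U_\rho}(R)$ and $\tail_{U_\rho}(R)$ are suprema of continuous functions of $\rho\in[0,1]$, hence lower semicontinuous. Approximating $\rho$ from below, we may therefore assume that $\rho\in(0,1)$ and that the hypothesis holds with strict inequality.

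(1) As $\lambda_n(P)>\rho$, there are orthonormal $f_1,\dots,f_n$ with $\mu(f_iPf_i)\ge\rho$. Apply Theorem \ref{T21} with $g_i=f_i$ and with $\phi=\psi$ from Lemma \ref{L23}(i), so that $g=f$. By homogeneity,
$$\mu(fPf)\le\tau_P(R)\mu(f^2)+R^2\mu(f)^2 .$$
Taking expectations, we obtain
$$K_{\psi,\psi}(\rho)=\alpha\rho-\beta\le\tau_P(R)+R^2\gamma(\psi)^2+\frac{R^2}n,$$
which is (1).

(2) As $s_n(P)>\rho$, there is an $n$-dimensional space $V$ on which $\|Pf\|_2\ge\rho\|f\|_2$. The singular value decomposition of $P:V\to PV$ provides orthonormal bases $\{f_i\}$ of $V$ and $\{g_i\}$ of $PV$ with $\mu(g_iPf_i)\ge\rho$. For nonnegative $f,g\in L^2(\mu)$ we have $Pf\le(Pf-R\|f\|_2)^++R\|f\|_2$, and so
$$\mu(gPf)\le\tail_P(R)\|f\|_2\|g\|_2+R\|f\|_2\,\mu(g).$$
Insert the random functions of Theorem \ref{T21}, with $\phi,\psi$ from Lemma \ref{L23}(ii). Taking expectations and using the Cauchy--Schwarz inequality, we get
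$$K_{\phi,\psi}(\rho)\le\tail_P(R)+R\sqrt{\gamma(\psi)^2+1/n}\le\tail_P(R)+R\gamma(\psi)+\frac R{\sqrt n},$$
which is (2).

(3) By \eqref{Bor}, $\tau_{\mathbf U_\rho}\le\tau_{U_\rho}$ and $\tail_{\mathbf U_\rho}\le\tail_{U_\rho}$. This gives the first case of equality. On $n\ge R^2$ points of equal mass, every $f\in B_+$ satisfies $\mu(f)^2\ge\mu(f^2)/n$. It also satisfies $f\le\sqrt n$, whence $(f-R)^+\le(1-R/\sqrt n)f$. So the identity has $\tau_P(R)\le1-R^2/n$ and $\tail_P(R)\le1-R/\sqrt n$. On the other hand, normalized indicators of sets of small Gaussian measure show that $\tau_{U_1}\equiv\tail_{U_1}\equiv1$.
\end{proof}

\begin{proof}[Proof of \eqref{lim} and \eqref{expl}]
Let $f\in B_+$ and $a\ge1$. Then
$$\mu(fPf)\le\mu\big(f(Pf-a)^+\big)+a\mu(f)\le\mu\big(f(Pf-a)^+\big)+R^2\mu(f)^2+\frac{a^2}{4R^2}.$$
Letting first $R\to\infty$ and then $a\to\infty$, we get $\lim_{R\to\infty}\tau_P(R)\le\|P\|_\tau$. For the converse we truncate as in \cite{W14}. Let $g=(f-a)^+$. Since $\mu((f-b)^+)\le1/b$ for all $b>0$,
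$$\mu\big(f(Pf-a^2)^+\big)\le\mu\big((g+a)P(f-a^2)^+\big)\le\mu(gPg)+\frac1a\le\tau_P(R)+\frac{R^2}{a^2}+\frac1a.$$
Letting $a\to\infty$ gives $\|P\|_\tau\le\tau_P(R)$, and \eqref{lim} follows.

For \eqref{expl} we may assume $\rho:=\lambda_n(P)\ge0$. Take $y=(1-\delta)/(2R^2)$ in \eqref{exp}, which is valid for all $\rho\in[0,1]$. By Theorem \ref{T1}(1),
$$1-(1-\rho)\log\frac1y\le y^{1-\rho}\le\delta+R^2y=\frac{1+\delta}2,$$
and this is \eqref{expl}.
\end{proof}

We turn to Theorem \ref{T2}. Write $\rho_*=\rho_{p,q}$, and let $p',q'$ be the conjugate exponents. Note that $N\ge1$ and $(p-1)(q'-1)=\rho_*^2$. To get the rate $n^{-1/2}$, we replace Bessel's inequality by exponential integrability of the singular functions. The iteration in the next lemma was used for convolution operators in \cite{Ha,GHR}. The point here is that it gives linear growth of the moments precisely at the threshold $\rho_*$.

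\begin{lem}\label{L31}
Let $P$ be as in Theorem \ref{T2}.
\begin{enumerate}
\item[$(1)$] For $1<r\le s<\infty$ there is $k=k(p,q,r,s)\in\N$ such that $\|A^k\|_{r\to s}\le N^{1/r-1/s}$ for $A\in\{P,P^*P,PP^*\}$.
\item[$(2)$] For $A\in\{P^*P,PP^*\}$, let $\HH(A)$ be the spectral subspace of $A$ for $[\rho_*^2,1]$. There is $C_0=C_0(p,q)\ge1$ such that
\begin{equation}\label{mom}
\|f\|_r\le C_0\,r\sqrt N\,\|f\|_2,\qquad f\in\HH(A),\ r\ge1.
\end{equation}
Consequently, $\mu(\e^{|f|})\le2$ if $f\in\HH(A)$ and $\|f\|_2\le(2\e C_0\sqrt N)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be the closed triangle with vertices $(0,0)$, $(1,1)$ and $(1/p,1/q)$. A positive operator has the same norms on real and complex spaces, so the Riesz--Thorin theorem gives
\begin{equation}\label{RT}
\|P\|_{r\to s}\le N^{1/r-1/s},\qquad(1/r,1/s)\in\Delta.
\end{equation}
By duality, the same holds for $P^*$ with $(q',p')$ in place of $(p,q)$.

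(1) If $\varepsilon>0$ is small enough, then $(x,x-\varepsilon')\in\Delta$ for all $x\in[1/s,1/r]$ and $\varepsilon'\in[0,\varepsilon]$. So finitely many applications of \eqref{RT} lead from $L^r$ to $L^s$, and the exponents of $N$ telescope. The factors $P^*$, if present, are contractions on the intermediate spaces.

(2) Let $r_0=\max\{2,p,q'\}$ and
$$\omega=\frac qp\cdot\frac{p'}{q'}=\frac{q-1}{p-1}=\rho_*^{-2}.$$
For $r\ge r_0$, the bound \eqref{RT} applies to $P$ with $s=rq/p$, and to $P^*$ with $s=rp'/q'$. Hence
$$\|A\|_{r\to\omega r}\le N^{1/r-1/(\omega r)},\qquad r\ge r_0.$$
With $k=k(p,q,2,r_0)$, it follows that $\|A^{k+j}\|_{2\to r_0\omega^j}\le\sqrt N$ for all $j\ge0$. On $\HH(A)$ the operator $A$ has an inverse of norm at most $\omega$. Therefore
$$\|f\|_{r_0\omega^j}\le\omega^{k+j}\sqrt N\,\|f\|_2,\qquad f\in\HH(A).$$
Choosing $j$ with $r\le\omega^j<\omega r$, we obtain \eqref{mom} with $C_0=\omega^{k+1}$. For the last assertion, expand the exponential and use $j^j\le\e^jj!$.
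\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It suffices to prove \eqref{sn}, and we may assume $s_n(P)>\rho_*$. Fix $\rho\in(\rho_*,s_n(P))$. The spectral subspace of $P^*P$ for $[\rho^2,1]$ contains an $n$-dimensional space $V$. As before, there are orthonormal bases $\{f_i\}$ of $V$ and $\{g_i\}$ of $PV$ with $\mu(g_iPf_i)\ge\rho$. Since $P$ intertwines $P^*P$ and $PP^*$, we have $V\subset\HH(P^*P)$ and $PV\subset\HH(PP^*)$. Let $F,\tilde F,J,G$ be as in Section 2.

(a) Test functions. For $\xi\in\R^n$ put $a(\xi)=\max\{1,|\xi|\}$ and $\bar\xi=\xi/a(\xi)$. Let $u=F/a(F)$ and $v=\tilde F/a(\tilde F)$. For a parameter $\lambda>0$, define $s,t>0$ by
$$(p-1)s^2=(q'-1)t^2=\lambda\rho_*,$$
so that $st=\lambda$. Set
$$f=\exp\Big(s\ip Gu-\frac{ps^2}2|u|^2\Big),\qquad g=\exp\Big(t\ip Gv-\frac{q't^2}2|v|^2\Big).$$
We take $\lambda=c_0\sqrt{n/N}$, where $c_0=c_0(p,q)>0$ is so small that
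\begin{equation}\label{small}
\frac{\max\{(ps)^2,(q't)^2\}}{\sqrt n}\le\frac1{2\e C_0\sqrt N}.
\end{equation}

(b) Upper bound on $\EE\mu(gPf)$. By the formula for the Gaussian Laplace transform,
$$\EE\big[\mu(f^p)^2\big]=\iint\e^{(ps)^2\ip{u(x)}{u(y)}}\mu(\mathrm dx)\mu(\mathrm dy)
\le\sup_{|\theta|\le1}\mu\big(\e^{(ps)^2|\ip F\theta|}\big).$$
For $|\theta|\le1$, the function $\ip F\theta$ belongs to $V$ and has $L^2$-norm at most $n^{-1/2}$. By \eqref{small} and Lemma \ref{L31}(2), the right side is at most $2$. Jensen's inequality then gives $\EE\|f\|_p^2\le2$. In the same way $\EE\|g\|_{q'}^2\le2$. Since $\|P\|_{p\to q}\le N$, we conclude that
\begin{equation}\label{up}
\EE\mu(gPf)\le N\,\EE\big[\|f\|_p\|g\|_{q'}\big]\le2N.
\end{equation}

(c) Lower bound on $\EE\mu(gPf)$. By the choice of $s$ and $t$,
$$\EE\mu(gPf)=\int\e^{\lambda D}\dd J,\qquad
D(\xi,\eta):=\ip{\bar\xi}{\bar\eta}-\frac{\rho_*}2\big(|\bar\xi|^2+|\bar\eta|^2\big).$$
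Let $W(\xi,\eta)=a(\xi)a(\eta)$. Both $a(\xi)$ and $|\xi|^2/a(\xi)$ are non-decreasing in $|\xi|$, so
$$|\xi|^2+|\eta|^2-W\big(|\bar\xi|^2+|\bar\eta|^2\big)
=\big(a(\xi)-a(\eta)\big)\Big(\frac{|\xi|^2}{a(\xi)}-\frac{|\eta|^2}{a(\eta)}\Big)\ge0.$$
Together with \eqref{J}, this yields
$$\int WD\dd J\ge\int\Big\{\ip\xi\eta-\frac{\rho_*}2\big(|\xi|^2+|\eta|^2\big)\Big\}\dd J\ge\rho-\rho_*.$$
Also $m:=\int W\dd J\in[1,2]$, because $1\le W\le1+\frac12(|\xi|^2+|\eta|^2)$. We apply Jensen's inequality twice for the probability measure $\tilde J=m^{-1}WJ$:
\begin{align*}
\int\e^{\lambda D}\dd J&=m\int\e^{\lambda D-\log W}\dd\tilde J\\
&\ge m\exp\Big(\lambda\int D\dd\tilde J-\log\int W\dd\tilde J\Big)
\ge\frac{\e^{\lambda(\rho-\rho_*)/2}}{\int W^2\dd J}.
\end{align*}
By convexity and \eqref{mom}, $\mu(|F|^4)\le\max_i\mu(f_i^4)\le(4C_0)^4N^2$, and likewise for $\tilde F$. Hence $\int W^2\dd J\le1+(4C_0)^4N^2$.

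Comparing with \eqref{up}, we arrive at
$$\exp\Big(\frac{c_0}2\sqrt{\frac nN}\,(\rho-\rho_*)\Big)\le4(4C_0)^4N^3.$$
Taking logarithms and letting $\rho\uparrow s_n(P)$ proves \eqref{sn}.
\end{proof}

The next example shows that, for $n=md$, the remainder in \eqref{sn} cannot be of smaller order than $\sqrt{N/n}$.

\begin{prp}\label{P3}
Let $1<p<q<\infty$. There is $c=c(p,q)>0$ such that for all $m,d\in\N$, some symmetric Markov operator $P$ on a finite set satisfies $N\le2m$ and $s_{md}(P)\ge\rho_{p,q}+c/\sqrt d$.
\end{prp}

\begin{proof}
On $\{-1,1\}$ with the uniform measure, let $\chi$ be the coordinate function. Define $T_\rho$ by $T_\rho1=1$ and $T_\rho\chi=\rho\chi$. For $x\in[0,1]$ put $\Phi_r(x)=\log\|1+x\chi\|_r$. We claim that for some $c_1>0$,
\begin{equation}\label{two}
\Phi_p(x)-\Phi_q(\rho_*x)\ge c_1x^4,\qquad x\in[0,1].
\end{equation}
For small $x$ this follows from the expansion
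$$\Phi_r(x)=\frac{r-1}2x^2-\frac{(r-1)^2}{12}\Big(r+2-\frac1{r-1}\Big)x^4+O(x^6),$$
because $r+2-\frac1{r-1}$ is strictly increasing in $r>1$. For fixed $x\in(0,1]$, the function $r\mapsto\Phi_r(\rho_{p,r}x)$ is non-increasing on $[p,\infty)$ by Bonami's inequality $\|T_{\rho_{r,s}}\|_{r\to s}=1$, $1<r\le s$; see \cite{Bo}. This function is positive, is analytic on $(p,\infty)$, and tends to $0$ at infinity. So it is strictly decreasing. Thus the left side of \eqref{two} is positive on $(0,1]$, and \eqref{two} follows by compactness.

There is also $c_2>0$ with $\Phi_q'(x)\le c_2x$ on $[0,1]$. For $0<\varepsilon\le1-\rho_*$ we obtain
$$\log\|T_{\rho_*+\varepsilon}\|_{p\to q}
=\sup_{x\in[0,1]}\big\{\Phi_q((\rho_*+\varepsilon)x)-\Phi_p(x)\big\}
\le\sup_{x\in[0,1]}\{c_2\varepsilon x^2-c_1x^4\}\le c_3\varepsilon^2,$$
where $c_3=c_2^2/(4c_1)$. Let $P$ be the tensor product of $d$ copies of $T_{\rho_*+\varepsilon}$ and the identity on $m$ points of equal mass. By Minkowski's inequality, the $p\to q$ norm is submultiplicative under tensor products, so
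$$\|P\|_{p\to q}\le m^{1/p-1/q}\,\e^{c_3d\varepsilon^2}.$$
Moreover, $\rho_*+\varepsilon$ is an eigenvalue of $P$ of multiplicity at least $md$. It remains to take $\varepsilon=c/\sqrt d$ with $c$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $P_t=\e^{tL}$, $n\in\N$ and $b>\ell_n$. Choose orthonormal $f_1,\dots,f_n\in\D(\E)$ with $\E(f_i,f_i)\le b$. Let $0\le\phi\in W^{1,2}(\gamma)$ satisfy $\gamma(\phi^2)=1$ and $C_2\gamma(\phi)^2<1$. By \eqref{Nash} and $C_2\ge\e^2$, we have $\alpha:=\gamma(\phi'^2)\ge1$. Since $1-r^k\le k(1-r)$ on $[-1,1]$,
$$K_{\phi,\phi}(r)\ge1-\alpha(1-r)=\alpha r-(\alpha-1).$$
Apply Theorem \ref{T21} to $P_t$, with $g_i=f_i$ and $\psi=\phi$. The random function $f$ does not depend on $t$, and
$$\frac1t\,\EE\mu\big(f(f-P_tf)\big)\le\frac\alpha{nt}\sum_{i=1}^n\mu\big(f_i(f_i-P_tf_i)\big)\le\alpha b.$$
By monotone convergence as $t\downarrow0$, we have $f\in\D(\E)$ almost surely and $\EE\,\E(f,f)\le\alpha b$. Take expectations in \eqref{DP} and let $b\downarrow\ell_n$. This gives
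\begin{equation}\label{transfer}
\Big(1-\frac{C_2}n\Big)\gamma(\phi^2)\le C_1\ell_n\gamma(\phi'^2)+C_2\gamma(|\phi|)^2.
\end{equation}
The inequality is trivial if $C_2\gamma(|\phi|)^2\ge\gamma(\phi^2)$. By homogeneity and passage to $|\phi|$, it therefore holds for all $\phi\in W^{1,2}(\gamma)$. The bound on $\ell_n$ now follows from the definition of $\kappa$. The bound on the essential spectrum follows by letting $n\to\infty$ in \eqref{transfer}.

For sharpness, consider the form of the semigroup $\mathbf U_{\e^{-t}}$, whose essential spectrum starts at $1$. Letting $\rho\uparrow1$ in \eqref{Bor} shows that the rearrangement $f\mapsto|f|^*$ does not increase the energy. So this form satisfies \eqref{DP} with constants $\kappa(C_2)$ and $C_2$. Multiplying it by $\kappa(C_2)/C_1$ gives equality in the first bound.

Finally, \eqref{Nash} gives $\kappa(s)\le2/\log s$ for $s>1$. Conversely, fix $\zeta\in C_0^\infty(0,1)$ with $\int\zeta^2\dd x=1$, and let $\phi(x)=(2\pi)^{1/4}\e^{x^2/4}\zeta(x-a)$ for large $a$. Then
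$$\gamma(\phi^2)=1,\qquad\gamma(\phi'^2)=\frac{a^2}4+O(a),\qquad\gamma(|\phi|)^2\le\gamma([a,\infty))\le\e^{-a^2/2}.$$
The choice $a^2=2\log(s\log s)$ yields $\kappa(s)\ge(2-o(1))/\log s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By the theorem of Gross \cite{Gr} (see \cite[Section 6.1]{DS} or \cite[Section 5.1]{Wbook} for general symmetric Markov semigroups), \eqref{DLS} implies
$$\|P_t\|_{2\to q}\le\e^{C_2(1/2-1/q)},\qquad q=1+\e^{4t/C_1}.$$
Take $t=C_1/2$. Then Theorem \ref{T2} applies with $p=2$, $q=1+\e^2$ and $N\le\e^{C_2}$. It gives, for a universal constant $c$,
$$\e^{-C_1\ell_n/2}=s_n(P_t)\le\e^{-1}\Big(1+\frac{c\,(1+C_2)\,\e^{C_2/2}}{\sqrt n}\Big).$$
Take logarithms, and then let $n\to\infty$. The Ornstein--Uhlenbeck form on $\R^\N$ satisfies \eqref{DLS} with $C_1=2$ and $C_2=0$, so the first bound is attained.
\end{proof}

\section{Extension to positive operators}

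In this section $T$ is a bounded positivity preserving operator on the complex space $L^p(\mu)$. It need not be a contraction, or even power bounded. Let $r(T)$ be its spectral radius, and let
$$r_{ess}(T)=\lim_{j\to\infty}\ \inf\big\{\|T^j-K\|_{p\to p}:\ K\text{ compact on }L^p(\mu)\big\}^{1/j}$$
be its essential spectral radius. By \cite[Section 2]{G}, if $r(T)>0$ and $TL^p(\mu)\subset L^q(\mu)$ for some $q>p>1$, then $r_{ess}(T)<r(T)$. We determine the best constant.

\begin{thm}\label{T4}
Let $1<p<q<\infty$, and let $T$ be a positive operator on $L^p(\mu)$ with $TL^p(\mu)\subset L^q(\mu)$. Then
$$r_{ess}(T)\le\sqrt{\frac{p-1}{q-1}}\ r(T).$$
Equality holds for $T=\mathbf U_{\rho_{p,q}}$.
\end{thm}

Before the proof, we state the case of self-adjoint semigroups, which is the setting of \cite{SH}. It follows by taking $p=2$ and $T=\e^{-tH}$.

\begin{cor}\label{C4}
Let $H$ be self-adjoint and bounded below on $L^2(\mu)$. Suppose that for some $t>0$ and $q\in(2,\infty)$, the operator $\e^{-tH}$ preserves positivity and maps $L^2(\mu)$ into $L^q(\mu)$. Then
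$$\inf\sigma_{ess}(H)\ge\inf\sigma(H)+\frac{\log(q-1)}{2t}.$$
\end{cor}

In particular, if every $q<1+\e^{2mt}$ is admissible, then the spectrum of $H$ below $\inf\sigma(H)+m$ is discrete. For spatially cut off two-dimensional Bose fields of mass $m$, this discreteness goes back to Glimm and Jaffe \cite{GJ}; see also \cite{SH}. Corollary \ref{C4} derives it from positivity and hyperboundedness alone.

We reduce Theorem \ref{T4} to the Markov case by a change of density. The following lemma is a version of an observation of Weis \cite{We}.

\begin{lem}\label{L4}
Let $S$ be a bounded positive operator on $L^p(\mu)$, $1<p<\infty$. There are $w\in L^p(\mu)$ and $C>0$ such that $w\ge1$, $Sw\le Cw$ and $S^*(w^{p-1})\le Cw^{p-1}$.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ with $\varepsilon(\|S\|+\|S\|^{1/(p-1)})\le\frac12$. Let $w_0=1$ and
$$w_{k+1}=1+\varepsilon Sw_k+\varepsilon\big(S^*(w_k^{p-1})\big)^{1/(p-1)}.$$
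By induction the sequence is non-decreasing, and $\|w_{k+1}\|_p\le1+\frac12\|w_k\|_p\le2$. So it converges in $L^p(\mu)$ to some $w\ge1$. The limit satisfies $\varepsilon Sw\le w$ and $\varepsilon^{p-1}S^*(w^{p-1})\le w^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By the closed graph theorem, $\|T\|_{p\to q}<\infty$. Fix $\lambda>r(T)$, and apply Lemma \ref{L4} to $S=\sum_{k\ge0}\lambda^{-k}T^k$. The functions $h=Sw$ and $h_*=S^*(w^{p-1})$ satisfy
\begin{gather}
1\le w\le h\le Cw,\qquad w^{p-1}\le h_*\le Cw^{p-1},\label{hh}\\
Th=\lambda(h-w),\qquad T^*h_*=\lambda(h_*-w^{p-1}).\label{super}
\end{gather}
Let $\nu=hh_*\mu/\mu(hh_*)$. By \eqref{hh}, the density of $\nu$ lies between two positive multiples of $h^p$. So $f\mapsto hf$ is an isomorphism from $L^p(\nu)$ onto $L^p(\mu)$, and
$$Qf:=\frac{T(hf)}{\lambda h}$$
defines an operator on $L^p(\nu)$ similar to $T/\lambda$. It is bounded from $L^p(\nu)$ to $L^q(\nu)$. Indeed, since $h^{p-q}\le1$, there are constants $c_1,c_2$ such that
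$$\nu(|Qf|^q)\le c_1\mu\big(|T(hf)|^qh^{p-q}\big)\le c_1\|T\|_{p\to q}^q\,\mu(|hf|^p)^{q/p}\le c_2\,\nu(|f|^p)^{q/p}.$$

Put $a=w/h$ and $b=w^{p-1}/h_*$, which take values in $(0,1]$. By \eqref{super},
$$Q1=1-a,\qquad\nu(Qf)=\nu((1-b)f).$$
In particular $\nu(a)=\nu(b)$. Therefore
$$Pf:=Qf+\frac{\nu(bf)}{\nu(b)}\,a$$
preserves positivity and satisfies $P1=1$ and $\nu P=\nu$. So $P$ acts as a Markov operator on every $L^r(\nu)$, and $\|P\|_{p\to q}<\infty$. By Theorem \ref{T2}, its essential norm on $L^2(\nu)$ is at most $\rho_{p,q}$.

By Lemma \ref{L31}(1), some power $P^k$ is bounded both from $L^p(\nu)$ to $L^2(\nu)$ and from $L^2(\nu)$ to $L^p(\nu)$. If $K$ is compact on $L^2(\nu)$, then $P^kKP^k$ is compact on $L^p(\nu)$, and
$$\|P^{j+2k}-P^kKP^k\|_{p\to p}\le\|P^k\|_{2\to p}\,\|P^j-K\|_{2\to2}\,\|P^k\|_{p\to2}.$$
Taking the infimum over $K$, then $j$-th roots, and letting $j\to\infty$, we get $r_{ess}(P)\le\rho_{p,q}$ on $L^p(\nu)$. As $P-Q$ has rank one,
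$$r_{ess}(T)=\lambda\,r_{ess}(Q)=\lambda\,r_{ess}(P)\le\lambda\rho_{p,q}.$$
Letting $\lambda\downarrow r(T)$ proves the inequality.

Finally, $\mathbf U_{\rho_{p,q}}$ satisfies the hypothesis by \eqref{Nel} and has spectral radius $1$. Every coordinate function of $\R^\N$ is an eigenfunction with eigenvalue $\rho_{p,q}$, so equality holds.
\end{proof}

\end{document}
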